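\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\CN}{\mathsf{CN}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\ssum}[1]{\|#1\|}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}

\title{Primality of Counter Nets by Counting Residuals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A $k$-Counter Net ($k$-CN) is a nondeterministic automaton with $k$ counters
that must stay non-negative and cannot be tested for zero. It is prime if its
language is not a finite intersection of languages of nets with fewer counters.
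Almagor, Avni, Sinclair-Banks and Yeshurun showed, by an intricate pumping
argument, that a certain $2$-CN is prime.

We give a half-page proof of their theorem that uses no pumping. An intersection
of $1$-CN languages has polynomially many residuals by words of a given length,
and the language of their net has superpolynomially many. The proof rules out
all Boolean combinations of $1$-CN languages, and it also gives the
undecidability of primality. By a separate argument, we prove their conjecture
that the $k$-counter version of the net is prime for every $k$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{$k$-dimensional Counter Net} ($k$-CN) reads a word as a nondeterministic
finite automaton does, and with each letter it adds an integer vector to its $k$
counters. A transition is blocked if it would make a counter negative, and
acceptance is by final state. Thus, counter nets are vector addition systems
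with states, used as language acceptors.

Since nets of low dimension are easier to analyse, one would like to replace a
given net by several nets with fewer counters that together accept the same
words. Almagor, Avni, Sinclair-Banks and Yeshurun~\cite{AASY24} call a $k$-CN
\emph{prime} if this is impossible, that is, if its language is not a finite
intersection of languages of $(k-1)$-CNs. The term comes from finite automata,
where size is measured in states~\cite{KM15}. The main theorem of~\cite{AASY24}
is that a particular $2$-CN $\cP$ is prime.

\begin{example}
\label{xmp:intro}
The net $\cP$ reads a list of numbers in unary and adds each of them to a
counter of its choice. It then spends the first counter on $b$'s and the second
on $c$'s. The prefixes $a^4\#a^7\#$ and $a^5\#a^6\#$ have the same total, yet
the suffix $b^4c^7$ is accepted only after the first. Indeed, this suffix uses
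up the whole total, so it asks whether some of the numbers sum to exactly $4$.
\end{example}

The proof in~\cite{AASY24}, which is the only earlier one we know of, studies
the accepting runs of the supposed factors. It develops pumping lemmas for
$1$-CNs, sorts runs into three forms according to the signs of their cycles,
finds a part of the input that every factor can pump, and synchronises the
pumping across the factors and the forms.

We replace all of this by counting. Suffixes as in Example~\ref{xmp:intro} can
recover an arbitrary subset of $\{n,\ldots,2n-1\}$ from a prefix of length at
most $2n^2$, so such a prefix carries $n$ bits that matter for acceptance. A
fixed collection of $1$-CNs retains only $O(\log n)$ bits about it, because all
that matters is the largest counter value with which each state can be reached.

Both tools have precedents. Vectors of largest counter values are the
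\emph{macrostates} of Hofman and Totzke~\cite{HT14}, who used them to study
universality and noted that their entries grow at most linearly. Comparing the
number of distinguishable prefixes with a polynomial number of configurations is
the classical method for deterministic real-time counter machines, see Fischer,
Meyer and Rosenberg~\cite{FMR68}. What we add is the observation that macrostates
make this method apply to intersections of nondeterministic $1$-CNs, together
with the family of prefixes that defeats them.

Section~\ref{sec:prime} contains the whole proof that $\cP$ is prime. The later
sections go beyond it. In Section~\ref{sec:undecidable}, we derive the
undecidability of primality, also due to~\cite{AASY24}, from the same count. In
Section~\ref{sec:higher}, we use a different argument to prove the conjecture
of~\cite{AASY24} on prime nets of every dimension. We close with a discussion in
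Section~\ref{sec:discussion}.

\section{Preliminaries}
\label{sec:prelim}

Let $\bbN=\{0,1,\ldots\}$ and $[t]=\{1,\ldots,t\}$. The \emph{residual} of a
language $L$ by a word $u$ is $u^{-1}L=\{v\mid uv\in L\}$.

A \emph{$k$-CN} $\cA=\langle\Sigma,Q,Q_0,\delta,F\rangle$ consists of a finite
alphabet $\Sigma$, a finite set of states $Q$, sets $Q_0,F\subseteq Q$ of
initial and accepting states, and a finite set of transitions
$\delta\subseteq Q\times\Sigma\times\bbZ^k\times Q$. Its \emph{configurations}
are the pairs in $Q\times\bbN^k$, and those in $Q_0\times\{\vec 0\}$ are
\emph{initial}. A transition $(p,\sigma,\vec e,q)$, with \emph{effect} $\vec e$,
reads $\sigma$ and leads from $(p,\vec x)$ to $(q,\vec x+\vec e)$, provided that
$\vec x+\vec e\in\bbN^k$. A \emph{run} is a sequence of consecutive such steps.
A word is \emph{accepted from} a configuration if some run from that
configuration reads it and ends in an accepting state. The language $\lang(\cA)$
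consists of the words accepted from an initial configuration. We write
$\Reach_\cA(u)$ for the finite set of configurations reached from the initial
ones by reading $u$.

We order configurations by $(p,\vec x)\le(q,\vec y)$ if $p=q$ and
$\vec x\le\vec y$ coordinatewise. Counter nets are \emph{monotone}: transitions
that can be taken from a configuration can also be taken from any larger one,
and then lead to a larger configuration.

\begin{definition}[Primality and Dimension-Minimality~\cite{AASY24}]
A $k$-CN $\cA$ is \emph{prime} if there are no $d<k$ and $d$-CNs
$\cB_1,\ldots,\cB_r$ with $\lang(\cA)=\bigcap_{j=1}^r\lang(\cB_j)$. It is
\emph{dimension-minimal} if there is no such decomposition with $r=1$.
\end{definition}

Adding idle counters does not change a language, so it suffices to consider
$d=k-1$.

\section{A Prime Two-Counter Net, by Counting}
\label{sec:prime}

We first recall the net of~\cite{AASY24}.

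\begin{example}
\label{xmp:P}
The $2$-CN $\cP$ over $\{a,b,c,\#\}$ has initial states $p_1,p_2$, accepting
states $q_b,q_c$, and the following transitions, where $i,j\in\{1,2\}$:
\begin{gather*}
(p_1,a,(1,0),p_1),\quad (p_2,a,(0,1),p_2),\quad
(p_i,\#,\vec 0,p_j),\quad (p_i,\#,\vec 0,q_b),\\
(q_b,b,(-1,0),q_b),\quad (q_b,c,(0,-1),q_c),\quad (q_c,c,(0,-1),q_c).
\end{gather*}
It accepts exactly the words $a^{m_1}\#\cdots a^{m_t}\#\,b^xc^y$, with $t\ge1$,
for which some $I\subseteq[t]$ satisfies
\[
\sum_{i\in I}m_i\ge x\qquad\text{and}\qquad\sum_{i\in[t]\setminus I}m_i\ge y.
\]
We call $a^{m_i}$ the $i$-th \emph{segment}.
\end{example}

\begin{theorem}
\label{thm:prime}
The net $\cP$ is prime. In fact, $\lang(\cP)$ is not a finite Boolean
combination of languages of $1$-CNs.
\end{theorem}

The proof compares an upper bound and a lower bound on the number of residuals.

\subsection{One-Counter Nets Have Few Residuals}

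\begin{lemma}
\label{lem:few}
Let $L$ be a Boolean combination of the languages of $1$-CNs
$\cV_1,\ldots,\cV_r$, which have $s$ states in total and effects of absolute
value at most $W$. Then there are at most $(W\ell+2)^s$ residuals $u^{-1}L$ with
$|u|\le\ell$.
\end{lemma}
\begin{proof}
Take the state sets to be disjoint. For a state $q$ of $\cV_j$, let $f_u(q)$ be
the largest $z$ with $(q,z)\in\Reach_{\cV_j}(u)$, or $\bot$ if there is none. By
monotonicity, $\cV_j$ accepts $uv$ if and only if it accepts $v$ from
$(q,f_u(q))$ for one of its states $q$ with $f_u(q)\ne\bot$. So $f_u$ and $v$
determine which of the nets accept $uv$, and hence $f_u$ determines $u^{-1}L$.
If $|u|\le\ell$, each of the $s$ values of $f_u$ lies in
$\{\bot,0,1,\ldots,W\ell\}$.
\qed
\end{proof}

\subsection{The Net $\cP$ Has Many Residuals}

Let $n\ge1$. For $X\subseteq\{n,\ldots,2n-1\}$, let $\ssum X$ be the sum of the
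elements of $X$, and let $u_X$ be the concatenation of the words $a^x\#$ for
$x\in X$, in increasing order. Note that $|u_X|\le2n^2$.

\begin{lemma}
\label{lem:many}
For distinct $X,Y\subseteq\{n,\ldots,2n-1\}$, there is $v\in b^*c^*$ such that
exactly one of $u_Xv$ and $u_Yv$ is in $\lang(\cP)$.
\end{lemma}
\begin{proof}
By symmetry, assume $\ssum X\ge\ssum Y$. Then $X$ is not a proper subset of $Y$,
so there is $x\in X\setminus Y$. Let $v=b^xc^{\ssum X-x}$. We have
$u_Xv\in\lang(\cP)$, by using the segment $a^x$ for the $b$'s and the others for
the $c$'s.

If also $u_Yv\in\lang(\cP)$, then some $Z\subseteq Y$ satisfies $\ssum Z\ge x$
and $\ssum Y-\ssum Z\ge\ssum X-x$. Since $\ssum Y\le\ssum X$, this forces
$\ssum Z=x$. But $0<x<2n$, and any two elements of $Y$ sum to at least $2n$.
Hence $Z=\{x\}$, contradicting $x\notin Y$.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:prime}}

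By Lemma~\ref{lem:many}, $\lang(\cP)$ has at least $2^n$ residuals by words of
length at most $2n^2$. If it were a Boolean combination of $1$-CN languages,
Lemma~\ref{lem:few} would give constants $W$ and $s$ such that
\[
2^n\le(2Wn^2+2)^s\qquad\text{for all }n\ge1,
\]
which fails for large $n$.
\qed

\section{Undecidability of Primality}
\label{sec:undecidable}

The undecidability proof in~\cite{AASY24} needs $\cP$ to remain prime when its
first counter starts at an arbitrary value, and it obtains this by adapting the
pumping argument. We keep their reduction, and handle the initial value by
lengthening the suffix in Lemma~\ref{lem:many}. The reduction is from the
problem of whether $\lang(\cA)\subseteq\lang(\cB)$ for given $1$-CNs $\cA$ and
$\cB$, which is undecidable~\cite{HMT13}.

Given $\cA$ and $\cB$, let $\$$ be a fresh letter. The $2$-CN $\cC$ begins by
choosing one of two branches. In the first, it simulates $\cA$ on the first
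counter, and from an accepting state of $\cA$ it may read $\$$ and move to an
initial state of $\cP$, keeping the counter values. It then behaves and accepts
as $\cP$ does. In the second branch, it simulates $\cB$, and from an accepting
state of $\cB$ it may read $\$$ and then accept any word over $\{a,b,c,\#\}$.

\begin{theorem}[\cite{AASY24}]
\label{thm:undecidable}
It is undecidable whether a given $2$-CN is prime, and whether it is
dimension-minimal.
\end{theorem}
\begin{proof}
If $\lang(\cA)\subseteq\lang(\cB)$, then
$\lang(\cC)=\lang(\cB)\,\$\,\{a,b,c,\#\}^*$ is the language of a $1$-CN. So
$\cC$ is neither dimension-minimal nor prime.

Otherwise, fix $w\in\lang(\cA)\setminus\lang(\cB)$, and let $e$ be the largest
counter value with which $\cA$ reaches an accepting state on $w$. By
monotonicity, $\cC$ accepts $w\$z$ if and only if $\cP$ accepts $z$ when started
with counters $(e,0)$. Therefore
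\[
w\$u_X\,b^{e+x}c^y\in\lang(\cC)\iff u_X\,b^xc^y\in\lang(\cP).
\]
By Lemma~\ref{lem:many}, the $2^n$ words $w\$u_X$ give distinct residuals of
$\lang(\cC)$. They have length at most $|w|+1+2n^2$, so by Lemma~\ref{lem:few}
the net $\cC$ is prime, and hence dimension-minimal.
\qed
\end{proof}

\section{Prime Counter Nets in Every Dimension}
\label{sec:higher}

For $k\ge1$, let $L_k$ consist of the words
$a^{m_1}\#\cdots a^{m_t}\#\,b_1^{n_1}\#\cdots\#b_k^{n_k}$, with $t\ge1$, for
which there are pairwise disjoint $I_1,\ldots,I_k\subseteq[t]$ such that
$\sum_{j\in I_i}m_j\ge n_i$ for all $i\in[k]$. It is the language of the $k$-CN
$\cP_k$ that adds each segment to a counter of its choice and then decrements
counter $i$ on each $b_i$. The following was conjectured in~\cite{AASY24}, where
it was left open for all $k\ge3$.

\begin{theorem}
\label{thm:higher}
For every $k\ge1$, the net $\cP_k$ is prime.
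\end{theorem}

\subsection{Overview of the Proof of Theorem~\ref{thm:higher}}

Lemma~\ref{lem:few} fails for two counters, as $\cP$ shows, so we need another
argument. We consider words in which every segment is either short or very long,
and which belong to $L_k$ exactly when at least $k$ segments are long. We show
that a long segment helps a net more than a short one only by making some
counter so large that it can be ignored from then on. Hence a $(k-1)$-CN that
accepts a word with $k$ long segments still accepts after a suitable one of them
is shortened. Ramsey's theorem then gives a word on which some factor cannot
allow this.

Ignoring unbounded counters is the idea behind the construction of Karp and
Miller~\cite{KM69}. From~\cite{AASY24} we take the use of factorial lengths, of
non-negative cycles found by Dickson's lemma, and of many more segments than
factors. We cite two classical results, besides K\H{o}nig's lemma.
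\begin{itemize}
\item \emph{Dickson's lemma}~\cite{Dickson13}. Every infinite sequence
$\gamma_1,\gamma_2,\ldots$ of configurations of a net has $\gamma_i\le\gamma_j$
for some $i<j$. In particular, every set of configurations has finitely many
minimal elements.
\item \emph{Ramsey's theorem}~\cite{Ramsey30}. For all $k,r\ge1$ there is $t$
such that, for every $r$-colouring of the $(k-1)$-element subsets of $[t]$, some
$k$-element set has all its $(k-1)$-element subsets of one colour.
\end{itemize}

In this section, a net may have any finite set of initial configurations. Let
$\CN_d$ be the class of languages of such $d$-CNs, and let $\CN_d=\{\emptyset\}$
for $d<0$. These classes increase with $d$. Each is closed under finite unions
(take disjoint copies of the nets) and under residuals (start from
$\Reach_\cA(u)$). We write $\lang(\cA,D)$ for the set of words accepted from
some configuration in $D$.

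\subsection{Long and Short Segments}

We first show that the words accepted after a long segment, but not after a
short one, are accounted for by a net with one counter fewer.

\begin{lemma}
\label{lem:drop}
Let $L\in\CN_d$ and $R_m=(a^{m!}\#)^{-1}L$. There is $M\in\CN_{d-1}$ such that,
for every sufficiently large $m_0$,
\[
R_{m_0}\subseteq R_{m_0+1}\subseteq\cdots\qquad\text{and}\qquad
\bigcup_{m\ge m_0}R_m=R_{m_0}\cup M.
\]
\end{lemma}
\begin{proof}
The case $d<0$ is trivial, so let $L$ be the language of a $d$-CN $\cA$. Let
$D_m$ be the downward closure of $\Reach_\cA(a^{m!}\#)$. By monotonicity,
$R_m=\lang(\cA,D_m)$.

Consider the runs from initial configurations in which no configuration $\gamma$
is followed later by some $\gamma'\ge\gamma$. They form finitely many finitely
branching trees, with no infinite branch by Dickson's lemma. By K\H{o}nig's
lemma, they all have fewer than $K$ steps, for some $K$. Thus, for $m\ge K$,
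every run on $a^{m!}\#$ from an initial configuration contains a cycle that
reads between $1$ and $K$ letters $a$ and decreases no counter overall. Its
length divides $(m+1)!-m!$, so repeating it gives a run on $a^{(m+1)!}\#$ that
ends in a configuration at least as large. Hence $D_m\subseteq D_{m+1}$ for
$m\ge K$. Let $D=\bigcup_{m\ge K}D_m$.

The complement of $D$ is upward closed and has finitely many minimal elements.
Choose $\theta\ge1$ greater than all their counter values, and call a value
\emph{high} if it is at least $\theta$. Replacing a high value by another high
value does not affect membership in $D$. Let $E$ be the finite set of
configurations in $D$ with no high value. Then $D\setminus E$ is a finite union
of sets $C$ of the following form: the state is fixed, the counters in a
nonempty set $J$ range over all high values, and the other counters are fixed.

A run on a given word decreases each counter by a bounded amount. So
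$\lang(\cA,C)$ is the language of the net obtained by deleting the counters in
$J$ and starting from the fixed state and values. It follows that
$M=\lang(\cA,D\setminus E)$ is in $\CN_{d-1}$. (If $d=0$, then $D=E$ and
$M=\emptyset$.) Finally, for all large $m_0$ we have
$E\subseteq D_{m_0}\subseteq D$, and so
$\bigcup_{m\ge m_0}R_m=\lang(\cA,D)=R_{m_0}\cup M$.
\qed
\end{proof}

Given \emph{short} lengths $s_1,\ldots,s_t$, \emph{long} lengths
$h_1,\ldots,h_t$ and a set $S\subseteq[t]$, let
$w_S=a^{m_1}\#\cdots a^{m_t}\#$, where $m_j=h_j$ for $j\in S$ and $m_j=s_j$ for
$j\notin S$.

\begin{lemma}
\label{lem:shorten}
Let $t\in\bbN$, and let $\Phi$ be a finite set of pairs $(L,d)$ with
$L\in\CN_d$. There are $s_1,\ldots,s_t$ such that, for every word $v$ and every
$N\in\bbN$, there are $h_1,\ldots,h_t\ge N$ with the following property. If
$(L,d)\in\Phi$ and $S\subseteq[t]$ satisfy $|S|>d$ and $w_Sv\in L$, then
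$w_{S\setminus\{j\}}v\in L$ for some $j\in S$.
\end{lemma}
\begin{proof}
We use induction on $t$, for all $\Phi$ at once. For $t=0$ there is nothing to
prove, since $|S|>d$ then implies $d<0$ and $L=\emptyset$.

Let $t\ge1$. Apply Lemma~\ref{lem:drop} to all pairs in $\Phi$, with a common
$m_0$, and set $s_1=m_0!$. Each pair $(L,d)$ thus has associated languages
$R=(a^{s_1}\#)^{-1}L\in\CN_d$ and $M\in\CN_{d-1}$. Apply the induction
hypothesis to all the resulting pairs $(R,d)$ and $(M,d-1)$, numbering the
segments $2,\ldots,t$. This gives $s_2,\ldots,s_t$ and, once $v$ and $N$ are
given, $h_2,\ldots,h_t$. For $T\subseteq\{2,\ldots,t\}$, let $z_T$ be the part
of $w_Tv$ after the first $\#$. There are finitely many words $z_T$, so by
Lemma~\ref{lem:drop} we can choose a factorial $h_1\ge N$ so large that, for all
pairs in $\Phi$ and all $T$,
\begin{equation}
\label{eq:long}
a^{h_1}\#z_T\in L\iff z_T\in R\cup M.
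\end{equation}
Now suppose that $|S|>d$ and $w_Sv\in L$, and let $T=S\setminus\{1\}$.
By~\eqref{eq:long}, one of the following cases holds.
\begin{enumerate}
\item $1\notin S$. Then $z_S\in R$. By induction, $z_{S\setminus\{j\}}\in R$ for
some $j\in S$, which means that $w_{S\setminus\{j\}}v\in L$.
\item $1\in S$ and $z_T\in R$. Then $w_Tv\in L$, so we take $j=1$.
\item $1\in S$ and $z_T\in M$. As $|T|>d-1$, induction gives $j\in T$ with
$z_{T\setminus\{j\}}\in M$. By~\eqref{eq:long},
$w_{S\setminus\{j\}}v=a^{h_1}\#z_{T\setminus\{j\}}\in L$.
\qed
\end{enumerate}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:higher}}

Suppose that $L_k=G_1\cap\cdots\cap G_r$ with all $G_i\in\CN_{k-1}$. Take $t$
from Ramsey's theorem for $k$ and $r$, and take $s_1,\ldots,s_t$ from
Lemma~\ref{lem:shorten} for the pairs $(G_i,k-1)$. Let
\[
N=1+s_1+\cdots+s_t\qquad\text{and}\qquad v=b_1^N\#\cdots\#b_k^N,
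\]
and take the corresponding $h_1,\ldots,h_t\ge N$. One long segment suffices for
a block $b_i^N$, whereas all the short segments together do not. Hence
$w_Sv\in L_k$ if and only if $|S|\ge k$.

Colour each $(k-1)$-element set $T\subseteq[t]$ with an index $i$ such that
$w_Tv\notin G_i$. By the choice of $t$, there is a $k$-element set $S$ whose
$(k-1)$-element subsets all have the same colour $i$. We have
$w_Sv\in L_k\subseteq G_i$, so Lemma~\ref{lem:shorten} gives $j\in S$ with
$w_{S\setminus\{j\}}v\in G_i$. This contradicts the colour of $S\setminus\{j\}$.
\qed

\begin{remark}[The Number of Factors]
For $k=2$, Ramsey's theorem is the pigeonhole principle, and $t=r+1$ suffices.
With $v=b^Nc^N$, the proof applies to $\cP$. It thus recovers a further remark
of~\cite{AASY24}: the restriction of $\lang(\cP)$ to words with at most $r+1$
segments is not an intersection of $r$ languages of $1$-CNs.
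\end{remark}

\begin{corollary}
For each fixed $k\ge2$, primality and dimension-minimality of $k$-CNs are
undecidable.
\end{corollary}
\begin{proof}
Build $\cC$ as in Section~\ref{sec:undecidable}, with $\cP_k$ and its alphabet
in place of $\cP$ and its alphabet. If $\lang(\cA)\subseteq\lang(\cB)$, then
$\cC$ is again equivalent to a $1$-CN. Otherwise, take $w$ and $e$ as before. If
$\cC$ were not prime, then $(w\$)^{-1}\lang(\cC)$ would be a finite intersection
of languages in $\CN_{k-1}$. This residual is the language of $\cP_k$ started
with counters $(e,0,\ldots,0)$. With $N=1+e+s_1+\cdots+s_t$, it contains $w_Sv$
if and only if $|S|\ge k$, which is the only property of $L_k$ used in the proof
of Theorem~\ref{thm:higher}. So $\cC$ is prime.
\qed
\end{proof}

\section{Discussion}
\label{sec:discussion}

The primality of $\cP$ comes down to one difference between dimensions one and
two. With one counter, the values reachable in a state are totally ordered, and
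only the largest matters. With two counters they may form a large antichain,
which in $\cP$ records all the subset sums of the input. Lemma~\ref{lem:few}
turns this into a general test: a $2$-CN is prime whenever its number of
residuals is not polynomially bounded in the length of the prefix.

Our two arguments have different strengths. Counting excludes all Boolean
combinations, but only of $1$-CNs. The argument of Section~\ref{sec:higher}
works in every dimension, but as given it treats only intersections. We leave
open whether, for $k\ge3$, the language $L_k$ is a Boolean combination of
languages of $(k-1)$-CNs.

\end{document}
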